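# Equivariantizations of weighted projective curves: a complete classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every weighted projective curve $X$ we determine the curves $Y$ such that $\operatorname{coh}Y$ is an equivariantization of $\operatorname{coh}X$ by an arbitrary action of a finite group of invertible order. For weighted projective lines with at least three weights, we show that the condition on the order is forced. This gives the complete list of equivariant relations between tubular lines, for all finite groups and in every characteristic. In characteristic zero we also solve the problem for actions of fusion categories. There the answer in the tubular case is isogeny of elliptic curves.

## 1. Introduction

Throughout, $k$ is an algebraically closed field of characteristic $p\ge 0$, and all categories and functors are $k$-linear. A finite group is *tame* if its order is invertible in $k$. Group actions on categories need not be strict or faithful. We write
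$$\mathbb X_2(\lambda)=\mathbb X(2,2,2,2;\lambda),\quad \mathbb X_3=\mathbb X(3,3,3),\quad \mathbb X_4=\mathbb X(4,4,2),\quad \mathbb X_6=\mathbb X(6,3,2),$$
and fix $\epsilon\in k$ with $\epsilon^2-\epsilon+1=0$.

### Previous results

For $p\ne2,3$, Chen and Chen [CC] obtained $\mathbb X_2(-1)$ from $\mathbb X_4$, and $\mathbb X_2(\epsilon)$ and $\mathbb X_3$ from $\mathbb X_6$, by equivariantization with respect to degree shifts. The strongest later results known to me are the following.

- Chen, Lin, Ruan and Zhang [CLRZ] characterized all relations between weighted projective lines induced by *degree shifts*, and listed them in the domestic and tubular types.
- Dong, Ruan and Zhang [DRZ] showed, for strict actions in characteristic zero, that equivariantization preserves the axioms for weighted projective curves. They computed the resulting curve for *degree shifts*.
- Lenzing [Le] treated quotients by *geometric automorphisms*. Relations given by tame abelian groups can be reversed by dual actions [El, CCR].
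- Beckmann and Oberdieck [BO] showed that symplectic actions on the derived category of an elliptic curve again give elliptic curves.

A general action mixes degree shifts with automorphisms, and it can have a kernel and cocycle twists. The results above do not determine which curves such actions produce.

### New results

A *weighted curve* $X$ is a smooth connected projective curve with weights $w_X(x)\in\mathbb Z_{\ge1}$, almost all equal to $1$. Automorphisms are required to preserve weights. A *covering* $\varphi\colon Z\to X$ is a finite morphism of the underlying curves such that
$$w_Z(z)\,e_\varphi(z)=w_X(\varphi(z))\qquad\text{for all }z,$$
where $e_\varphi$ is the ramification index. It is *abelian* if it is Galois with tame abelian group. For a tame group $Q\subset\operatorname{Aut}Z$, the quotient $Z/Q$ is given the weights that make $Z\to Z/Q$ a covering.

**Theorem A.** *Let $X$ be a weighted curve.*

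1. *If a tame group $G$ acts on $\operatorname{coh}X$, then $(\operatorname{coh}X)^G$ is a finite product of categories $\operatorname{coh}Y_i$, with $Y_i$ weighted curves.*
2. *For a weighted curve $Y$, the following are equivalent:*
   - *(a) $\operatorname{coh}Y$ is a factor of $(\operatorname{coh}X)^G$ for some action of a tame group;*
   - *(b) $\operatorname{coh}Y\simeq(\operatorname{coh}X)^G$ for some action of a tame group;*
   - *(c) $Y\cong Z/Q$, where $Z\to X$ is an abelian covering with group $B$, and $Q\subset\operatorname{Aut}Z$ is a tame group normalizing $B$.*

   *Given (c), one can take $G=(B/(B\cap Q))^\vee\rtimes (Q/(B\cap Q))$, where $\vee$ denotes the character group.*
3. *Let $X$ be a weighted projective line with at least three weighted points. If a finite group $G$ acts and $(\operatorname{coh}X)^G$ is hereditary, then $G$ is tame.*

Part (1) is a routine extension of [DRZ]. The new statements are (2) and (3).

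For $p\ne2$ put $j(\lambda)=256(\lambda^2-\lambda+1)^3/(\lambda^2(\lambda-1)^2)$. This number determines $\mathbb X_2(\lambda)$ up to isomorphism. Let $\Phi_N$ be the classical modular polynomial.

**Theorem B.** *Let $p$ be arbitrary, let $X$ be tubular, and let $Y\not\cong X$ be a weighted projective line. There is an action of a finite group on $\operatorname{coh}X$ with equivariant category $\operatorname{coh}Y$ if and only if $X\to Y$ occurs in a row below whose group is tame. That group then realizes the relation.*

| Row | Relation | Condition | Group |
|---|---|---|---|
| 1 | $\mathbb X_4\leftrightarrow\mathbb X_2(-1)$ | | $C_2$ |
| 2 | $\mathbb X_6\leftrightarrow\mathbb X_2(\epsilon)$ | | $C_3$ |
| 3 | $\mathbb X_6\leftrightarrow\mathbb X_3$ | | $C_2$ |
| 4 | $\mathbb X_2(\lambda)\leftrightarrow\mathbb X_2(\mu)$ | $\Phi_2(j(\lambda),j(\mu))=0$ | $C_2$ |
| 5 | $\mathbb X_2(\lambda)\leftrightarrow\mathbb X_2(\mu)$ | $\Phi_4(j(\lambda),j(\mu))=0$ | $C_2\times C_2$ |
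| 6 | $\mathbb X_3\leftrightarrow\mathbb X_2(\epsilon)$ | | $C_6$ |
| 7 | $\mathbb X_4\to\mathbb X_2(\mu)$ | $j(\mu)=287496$ | of order $8$ |
| 8 | $\mathbb X_3\to\mathbb X_2(\mu)$ | $j(\mu)=-12288000$ | of order $54$ |

Rows 1–3, read from left to right, are the relations in the main theorem of [CC]. Row 4 is in [CC, CLRZ]. What is new is the completeness of the list in all characteristics, and rows 5–8 as single equivariantizations. In characteristic zero, the table shows that rows 7 and 8 cannot be reversed by any finite group. Hence no abelian group realizes them.

An *action of a fusion category* $\mathcal C$ on a category $\mathcal A$ is a monoidal functor $c\mapsto T_c$ to the endofunctors of $\mathcal A$. For a nonzero separable algebra $A\in\mathcal C$, let $\mathcal A_A$ be the category of $A$-modules in $\mathcal A$. Taking $\mathcal C=\mathrm{Vec}_G$ and $A=kG$ gives $\mathcal A^G$.

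**Theorem C.** *Let $p=0$ and let $X$ be a weighted curve. For any such action and algebra, $(\operatorname{coh}X)_A$ is a finite product of categories $\operatorname{coh}Y_i$. For a weighted curve $Y$, the following are equivalent:*

- *(a) $\operatorname{coh}Y$ is a factor of some $(\operatorname{coh}X)_A$;*
- *(b) $\operatorname{coh}Y$ is equivalent to some $(\operatorname{coh}X)_A$;*
- *(c) there are coverings $X\to W\leftarrow Y$ of a common weighted curve $W$.*

*If $X=E/\mu_n$ is tubular, with $E$ an elliptic curve, then these $Y$ are exactly the quotients $E'/\mu_m$, where $E'$ is isogenous to $E$ and $\mu_m\subset\operatorname{Aut}(E',0)$, $m\geq1$.*

## 2. Standard facts

We write $\operatorname{coh}X$ for the category of coherent sheaves on the root stack of $X$. In genus zero this is the category of [GL]. A *semisimple* object is a finite direct sum of simple objects. We use the following facts.

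**(F1)** The category $\operatorname{coh}X$ is noetherian, hereditary and Ext-finite. It has Serre duality $\operatorname{Ext}^1(M,N)^*\cong\operatorname{Hom}(N,\tau M)$ with $\tau$ an autoequivalence. The natural endomorphisms of the identity functor are scalars. The quotient by the finite length objects, called the *generic category*, is $\operatorname{mod}k(X)$.

**(F2)** Finite length sheaves decompose according to their support. The indecomposables at $x$ are uniserial, and $\tau$ permutes the $w_X(x)$ simples at $x$ cyclically. Every simple is a quotient of a line bundle. If $V$ is a vector bundle and $f\in k(X)^*$ is regular at $x$, then $V_x/fV_x$ is a sum of $\operatorname{rk}V$ uniserial objects of length $w_X(x)\operatorname{ord}_xf$.

**(F3)** The line bundles are the $\mathcal O(D)$ with $D=\sum d_xx$ and $d_x\in w_X(x)^{-1}\mathbb Z$. Such a bundle is trivial exactly when $D$ is principal. For a weighted projective line with weights $p_i$, the torsion subgroup of $\operatorname{Pic}X$ has order $\prod p_i/\operatorname{lcm}(p_i)$. Moreover $\operatorname{Aut}(\operatorname{coh}X)=\operatorname{Pic}X\rtimes\operatorname{Aut}X$ in this case [LM].

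**(F4)** [RV, §III.2 and Chapter IV] Let $\mathcal H$ be a connected, noetherian, hereditary, Ext-finite abelian category with Serre duality as in (F1). If $\mathcal H$ has an object of infinite length and all $\tau$-orbits of simples are finite, then $\mathcal H\simeq\operatorname{coh}Y$ for a weighted curve $Y$.

Composites of coverings are coverings. If $\psi\varphi$ and one of $\varphi,\psi$ are coverings, then so is the other. A covering of $W$ is determined by its function field as an extension of $k(W)$.

## 3. Adjoint functors and ramification

Let $T\colon\operatorname{coh}X\to\operatorname{coh}Y$ have a two-sided adjoint $T'$, and suppose both functors preserve semisimple objects. They are exact and preserve finite length. By adjunction they preserve vector bundles. They induce adjoint functors $\bar T,\bar T'$ on the generic categories.

Call $x\in X$ and $y\in Y$ *linked* if $TS$ has a nonzero component at $y$ for some simple $S$ at $x$. By adjunction and semisimplicity, $T'$ defines the same relation. Each point is linked to finitely many points.

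**Lemma 3.1.** *Let $\alpha\colon X\to C$ and $\beta\colon Y\to C$ be finite morphisms to a smooth projective curve, and suppose that $\bar T$ is $k(C)$-linear. If $x$ and $y$ are linked, then*
$$\alpha(x)=\beta(y),\qquad w_X(x)e_\alpha(x)=w_Y(y)e_\beta(y).$$

*Proof.* By weak approximation, choose $f\in k(C)$ that

- has a simple zero at $\alpha(x)$,
- is regular at $\alpha(x')$ for every $x'$ linked to $y$, and
- is a unit at $\beta(y)$ if $\beta(y)\ne\alpha(x)$.

Put $a=w_X(x)e_\alpha(x)$ and $b=w_Y(y)\operatorname{ord}_yf\ge0$.

Choose a simple $S$ at $x$ with $(TS)_y\neq0$, and a line bundle $V$ surjecting onto $S$. Let $P$ be the polar divisor of $f$ on $X$. Let $\iota,m\colon V(-P)\to V$ be the inclusion and multiplication by $f$, respectively. The component $K$ of $\operatorname{coker}m$ at $x$ has length $a$ and surjects onto $S$.

No point of $P$ is linked to $y$, so $T\iota$ is an isomorphism at $y$. Linearity gives $Tm=f\cdot T\iota$ as rational maps of vector bundles. Hence
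$$(T\operatorname{coker}m)_y\cong (TV)_y/f(TV)_y,$$
which by (F2) is a sum of uniserial objects of length $b$.

Its direct summand $(TK)_y$ is nonzero, since it surjects onto $(TS)_y$. It also has a filtration with $a$ semisimple factors. By Krull–Schmidt, $0<b\le a$. Thus $\beta(y)=\alpha(x)$ and $w_Y(y)e_\beta(y)=b\le a$.

The adjoint $\bar T'$ is also $k(C)$-linear. The same argument for $T'$ gives the opposite inequality. ∎

The verification of the axioms in the next proof follows the approach of [DRZ].

**Proposition 3.2.** *Let $\mathcal B$ be an abelian category and let $U\colon\mathcal B\to\operatorname{coh}X$ have a two-sided adjoint $I$. Assume that the counit $IU\to\mathrm{id}$ has a natural section and that $T=UI$ preserves semisimple objects. Then:*

1. *$\mathcal B\simeq\prod_{i=1}^r\operatorname{coh}Y_i$ for weighted curves $Y_i$.*
2. *$\prod_i\operatorname{mod}k(Y_i)$ is the category of modules over the monad $\bar T$ on $\operatorname{mod}k(X)$.*
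3. *If $X\to W$ is a covering and $\bar T$ is $k(W)$-linear, then the induced embeddings $k(W)\to k(Y_i)$ define coverings $Y_i\to W$.*

*Proof.* Both functors are exact, and each $M\in\mathcal B$ is naturally a summand of $IUM$. So $U$ is faithful, and a short exact sequence splits if its image under $U$ splits. In particular $\mathcal B$ is noetherian. The isomorphisms $\operatorname{Ext}^i(IV,M)\cong\operatorname{Ext}^i(V,UM)$ show that $\mathcal B$ is hereditary and Ext-finite.

If $S'\in\operatorname{coh}X$ is simple, then $UIS'$ is semisimple. Hence $IS'$ has finite length and all its subobjects split off, so it is semisimple. If $S\in\mathcal B$ is simple, choose a simple quotient $S'$ of $US$. By adjunction $S$ embeds in $IS'$, and so is a summand of it. Thus $US$ is semisimple. So $I$ and $U$ both preserve semisimple objects.

For $V\in D^b(\operatorname{coh}X)$, adjunction gives isomorphisms of functors on $D^b(\mathcal B)$:
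$$\operatorname{Hom}(IV,-)^*\cong\operatorname{Hom}(-,I\tau V[1]),\qquad \operatorname{Hom}(-,IV)^*\cong\operatorname{Hom}(I\tau^{-1}V[-1],-).$$
Representability passes to direct summands, so $D^b(\mathcal B)$ has a Serre functor $\mathbb S$ [RV, §I.1], and $\mathbb SI\cong I\tau[1]$. Therefore $\mathbb S[-1]$ restricts to an autoequivalence $\tau$ of $\mathcal B$ with $\tau I\cong I\tau$. Every simple of $\mathcal B$ is a summand of some $IS'$, so its $\tau$-orbit is finite.

Each connected component of $\mathcal B$ contains a simple object, which is a quotient of $IL$ for some line bundle $L$. By adjunction, $IL$ has no simple subobject. So the part of $IL$ in this component has infinite length. The same holds for $I\mathcal O$, since $L$ and $\mathcal O$ are generically isomorphic. As $I\mathcal O$ is noetherian, there are finitely many components. Now (F4) gives (1).

The functor $\bar U$ between the generic categories is exact, kills no nonzero object, and has the left adjoint $\bar I$. Beck's monadicity theorem gives (2); compare [CCZ].

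In (3), the field $k(W)$ acts naturally on all $\bar T$-modules. It therefore maps to the centre $\prod k(Y_i)$ of their category, and $\bar U$ is $k(W)$-linear. Since $U$ is faithful, every $y\in Y_i$ is linked to some $x\in X$. By Lemma 3.1, these points have the same image $c\in W$, and
$$w_{Y_i}(y)e(y/c)=w_X(x)e(x/c)=w_W(c).\qquad ∎$$

## 4. Proof of Theorem A

Put $F=k(X)$.

### Part (1)

Let a tame group $G$ act by functors $\rho_g$. Induction is a two-sided adjoint of the forgetful functor, and averaging over $G$ splits the counit. The monad $T=\bigoplus\rho_g$ preserves semisimple objects. So Proposition 3.2 applies and proves (1).

We record its other conclusions. The group $G$ acts on the centre $F$ of the generic category; let $N$ be the kernel. The resulting action of $G/N$ on the curve preserves weights, by Lemma 3.1 applied to each $\rho_g$. Put $W=X/(G/N)$.

Modules over $\bar T$ are modules over a crossed product
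$$F*G=\bigoplus_{g\in G} Fu_g,\qquad u_gf=g(f)u_g,\qquad u_gu_h\in F^*u_{gh}.$$
The monad $\bar T$ is linear over $F^G=k(W)$. Writing $\mathcal Z$ for the centre, we obtain
$$\prod_i k(Y_i)=\mathcal Z(F*G),\quad\text{and each }Y_i\to W\text{ is a covering.}\tag{4.1}$$

### Part (2)

The implication (b)⇒(a) is trivial.

**(a)⇒(c).** Apply (4.1) to the subgroup $N$. It gives $\mathcal Z(F*N)=\prod_l k(Z_l)$ for coverings $Z_l\to X$. We claim that these coverings are abelian.

The algebra $F*N$ is a twisted group algebra, with a cocycle $\gamma\in Z^2(N,F^*)$. For $n=|N|$ we have $\gamma^n=\partial\beta$ for some $\beta\colon N\to F^*$. Let $F'$ be obtained from $F$ by adjoining $n$-th roots of all $\beta(g)$. This is an abelian extension of exponent dividing $n$.

Over $F'$, the cocycle $\gamma$ is cohomologous to a cocycle $\gamma_0$ with values in $\mu_n\subset k$. Thus
$$F'\otimes_F(F*N)\cong F'\otimes_k k^{\gamma_0}N,$$
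which is a product of matrix algebras over $F'$. Taking centres, we see that each $k(Z_l)$ embeds in $F'$ over $F$. This proves the claim.

The centralizer of $F$ in $F*G$ is $F*N$. Hence $\mathcal Z(F*G)=\mathcal Z(F*N)^{G/N}$, where $g$ acts by conjugation by $u_g$. Each field factor of this algebra is $k(Z)^Q$, where $Z=Z_l$ for some $l$ and $Q\subset G/N$ is the stabilizer of that factor.

The action of $Q$ on $k(Z)$ extends its faithful action on $F$. So $Q$ normalizes $\operatorname{Gal}(Z/X)$ and preserves the weights of $Z$. By (4.1), the corresponding $Y_i$ and $Z/Q$ are coverings of $W$ with the same function field. Hence they are isomorphic.

**(c)⇒(b).** Replacing $Z$ by $Z/(B\cap Q)$, we may assume $B\cap Q=1$. Then $Q$ acts faithfully on $X$.

Decompose $k(Z)=\bigoplus_{\chi\in B^\vee}Fh_\chi$ into eigenspaces, and put
$$D_\chi=|B|^{-1}\operatorname{div}_X\big(h_\chi^{|B|}\big).$$
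For $z\in Z$ over $x$, the coefficient of $D_\chi$ at $x$ is $\operatorname{ord}_z(h_\chi)/e(z/x)$. It lies in $w_X(x)^{-1}\mathbb Z$, because $e(z/x)$ divides $w_X(x)$. So $L_\chi=\mathcal O(D_\chi)h_\chi$ is a line bundle on $X$, independent of the choice of $h_\chi$.

The multiplication of $k(Z)$ and the action of $Q$ give isomorphisms
$$L_\chi\otimes L_\psi\cong L_{\chi\psi},\qquad q_*L_\chi\cong L_{q\chi}.$$
They are associative and mutually compatible, since $Q$ acts on $k(Z)$ by algebra automorphisms. Therefore the functors $L_\chi\otimes q_*(-)$ form an action of $G=B^\vee\rtimes Q$.

The crossed product of this action is the skew group algebra $k(Z)\rtimes Q$, whose centre is the field $k(Z)^Q$. By (4.1), $(\operatorname{coh}X)^G\simeq\operatorname{coh}(Z/Q)$.

### Part (3)

For a subgroup $H\subset G$, induction and restriction are exact adjoint functors, and $V$ is a summand of $\operatorname{Res}\operatorname{Ind}V$. So $\operatorname{Ext}^2_H(V,V')$ is a summand of $\operatorname{Ext}^2_G(\operatorname{Ind}V,\operatorname{Ind}V')$. It therefore suffices to find a nonzero $\operatorname{Ext}^2$ when $p>0$ and $G=C_p$.

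By (F3), a generator acts as $\mathcal O(D)\otimes\sigma_*(-)$ with $\sigma^p=1$. Two actions inducing the same homomorphism to $\operatorname{Aut}(\operatorname{coh}X)$ differ by a class in $H^2(C_p,k^*)=k^*/k^{*p}$, which is trivial. So this autoequivalence determines the action up to isomorphism.

*Case 1: $\sigma=1$.* Then $pD=\operatorname{div}f$ for some $f\in F^*$. Equivariant sheaves are modules over
$$\mathcal R=\bigoplus_{i=0}^{p-1}\mathcal O(iD)y^i,\qquad y^p=f.$$

There is a point $x$ with $p\mid\operatorname{ord}_xf$ such that $w_X(x)>1$ or $df/f$ vanishes at $x$. Indeed, suppose no weighted point satisfies $p\mid\operatorname{ord}_xf$. Then $df/f$ has at least three poles. Its divisor has degree $-2$, so it has a zero $x$, and $p\mid\operatorname{ord}_xf$ there.

Multiplying $f$ by a $p$-th power and changing $D$ accordingly, we may assume $f(x)=1$. Put $w=w_X(x)$. The completed local model of $X$ at $x$ is the $\mathbb Z/w$-graded ring $k[[t]]$, where $t^w$ is a uniformizer of the underlying curve. By the choice of $x$, we have $f-1\in t^2k[[t]]$. The local model of $\mathcal R$ is
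$$k[[t,s]]/\big(s^p-(f-1)\big),\qquad s=y-1,\quad\deg s=0.$$
This local ring is not regular, so $\operatorname{Ext}^2(k,k)\ne0$ over it. Hence some graded group $\operatorname{Ext}^2(k,k(i))$ is nonzero. Ext groups between finite length sheaves at $x$ are computed in the local model, so $(\operatorname{coh}X)^G$ is not hereditary.

*Case 2: $\sigma\ne1$.* In a suitable coordinate $\sigma(z)=z+1$, and all orbits except $\{\infty\}$ are free. The divisor $\sum_{i=0}^{p-1}\sigma^iD$ is principal. So $\deg D=0$, and the coefficients of $D$ along each free orbit have an integer sum. Consequently the coefficient at $\infty$ is an integer too.

Subtracting an integral divisor of degree zero, which is principal, we may make all orbit sums zero. Then $D=\sigma D'-D'$ for a divisor $D'$ as in (F3). Conjugating by $\mathcal O(D')\otimes-$ reduces us to the geometric action of $\sigma$.

Let $\pi\colon X\to\mathbb P^1$ be the coarse moduli map. The adjoint functors $\pi^*$ and $\pi_*$ are exact and equivariant, and $\pi_*\pi^*\cong\mathrm{id}$. Hence
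$$\operatorname{Ext}^2_G(\pi^*\mathcal O,\pi^*k_\infty)\cong\operatorname{Ext}^2_G(\mathcal O_{\mathbb P^1},k_\infty)\cong H^2(C_p,k)\ne0.$$
This completes the proof of Theorem A. ∎

### Weighted projective lines

Let $X$ be a weighted projective line. Let $P$ be the largest tame subgroup of $\operatorname{Pic}X$. Adjoin to $F$ the $|P|$-th roots of all $f$ with $\operatorname{div}f=|P|D$ and $\mathcal O(D)\in P$.

By Kummer theory this is an abelian extension of degree $|P|$, and its ramification index over $x$ divides $w_X(x)$. It defines an abelian covering $X^{\rm ab}\to X$; let $B$ be its group. This covering dominates every abelian covering, since the bundles $L_\chi$ above lie in $P$. The construction is canonical, so every automorphism of $X$ lifts to $X^{\rm ab}$.

**Corollary 4.1.** *For a weighted projective line $X$, the curves in Theorem A(2) are exactly the quotients $X^{\rm ab}/H$, where $H\subset\operatorname{Aut}X^{\rm ab}$ is a tame group normalizing $B$. Such a quotient is realized by a group of order $|B||H|/|B\cap H|^2$. If $X$ has at least three weighted points, then all finite group actions together produce only finitely many curves.*

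*Proof.* Let $(Z,Q)$ be as in Theorem A(2)(c). Since automorphisms lift, $k(X^{\rm ab})$ is Galois over $F^Q$, with a tame group containing $B$ as a normal subgroup. Take $H$ to be the subgroup fixing $k(Z)^Q$. The converse and the order come from Theorem A(2).

With at least three weighted points, $\operatorname{Aut}X$ is finite, and hence so is the normalizer of $B$. Groups that are not tame are excluded by Theorem A(3). ∎

## 5. Proof of Theorem B

By Theorem A(3), we need only list the quotients in Corollary 4.1. Let $n\in\{2,3,4,6\}$ be the subscript of $X$.

We recall some classical facts about an elliptic curve $E$. A tame subgroup of $\operatorname{Aut}(E,0)$ acts faithfully on the tangent line, so it is cyclic. We denote it by $\mu_m$, where $m\in\{1,2,3,4,6\}$ is its order. Order $4$ requires $j(E)=1728$, and orders $3$ and $6$ require $j(E)=0$. For $m>1$ we have $E/\mu_m\cong\mathbb X_m$, with $j(\lambda)=j(E)$ when $m=2$. Every $\mathbb X_m$ with $m$ invertible in $k$ arises this way.

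### The case where $n$ is invertible in $k$

Write $X=E/\mu_n$ with $\mu_n=\langle\zeta\rangle$. The isogeny $1-\zeta$ is separable, of degree $4,3,2,1$ for $n=2,3,4,6$. Let $K$ be its kernel, acting on $E$ by translations, and put $B=K\times\mu_n$.

Then $E/B\cong X$, and $|B|=8,9,8,6$ respectively. By (F3), this is the order of the torsion subgroup of $\operatorname{Pic}X$. So $E\to E/B$ is $X^{\rm ab}\to X$.

Translation by $a$ normalizes $B$ if and only if $(1-\zeta)a\in K$. The translations normalizing $B$ therefore form the group
$$\ker(1-\zeta)^2=E[4],\ E[3],\ E[2],\ 0\qquad(n=2,3,4,6).\tag{5.1}$$

**Necessity.** Let $H$ be a tame group normalizing $B$. Its translation subgroup $M$ lies in the group (5.1), and $H/M$ is a tame subgroup $\mu_m$ of $\operatorname{Aut}(E,0)$. If $m=1$, then $E/H$ has genus one. Otherwise a generator of $H/M$ has a fixed point on $E/M$, and $Y=E/H$ has type $\mathbb X_m$.

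Suppose $m>2$. Then $m\ne n$, since $Y\not\cong X$. Both $m$ and $n$ are invertible in $k$. The orders $4$ and $3$, or $4$ and $6$, cannot occur together, as that would force $1728=0$ with $p\ne2,3$. What remains is
$$\mathbb X_2(-1)\to\mathbb X_4,\qquad \mathbb X_2(\epsilon)\to\mathbb X_6,\qquad\mathbb X_3\leftrightarrow\mathbb X_6,\qquad \mathbb X_2(\epsilon)\to\mathbb X_3.$$
These lie in rows 1, 2, 3 and 6.

Suppose $m=2$. Then $p\neq 2$, and $Y=\mathbb X_2(\mu)$ with $j(\mu)=j(E/M)$. For $N$ invertible in $k$, the roots of $\Phi_N(j(E),t)$, with multiplicity, are the invariants of the quotients of $E$ by cyclic subgroups of order $N$. We use the classical factorizations
$$\Phi_2(1728,t)=(t-1728)(t-287496)^2,\qquad\Phi_3(0,t)=t\,(t+12288000)^3.$$

- Let $n=2$. Either $M\subset E[4]$ is cyclic, or it contains $E[2]$ and $E/M\cong E/2M$ with $2M\subset E[2]$. So $E/M$ is a quotient of $E$ by a cyclic group of order $1$, $2$ or $4$. This gives rows 4 and 5.
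- Let $n=3$. The subgroups $0$, $K$ and $E[3]$ give $E$. The other three give $j=-12288000$. These are rows 6 and 8.
- Let $n=4$. The subgroups $0$, $K$ and $E[2]$ give $E$. The other two give $j=287496$. These are rows 1 and 7.
- Let $n=6$. Then $M=0$, which gives row 2.

In each case the prime divisors of the order of the group in the table divide $mn$. So that group is tame.

**Realization.** For rows 1, 2, 3 and 6, the groups $\mu_m$ and $\mu_n$ commute. Take $H=K\rtimes\mu_m$. Then $E/H\cong E/\mu_m$, and Theorem A gives $G=C_{n/d}\times C_{m/d}$ with $d=\gcd(m,n)$.

For the other rows take $H=M\rtimes\{\pm1\}$, with $M$ the cyclic subgroup found above. The orders are as follows.

| Row | $M$ | $B$ | $H$ | $B\cap H$ | $G$ |
|---|---|---|---|---|---|
| 4 | 2 | 8 | 4 | 4 | 2 |
| 5 | 4 | 8 | 8 | 4 | 4 |
| 7 | 2 | 8 | 4 | 2 | 8 |
| 8 | 3 | 9 | 6 | 1 | 54 |

In row 5 the group is $C_2\rtimes C_2=C_2\times C_2$.

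### The case where $p$ divides $n$

First let $X\ne\mathbb X_6$. The torsion subgroup of $\operatorname{Pic}X$ is a $p$-group. So $X^{\rm ab}=X$, and $H$ is a tame subgroup of $\operatorname{Aut}X$.

- For $p=2$ and $X=\mathbb X_4$, we have $\operatorname{Aut}X=C_2$, so $H=1$.
- For $p=2$ and $X=\mathbb X_2(\lambda)$, we have $H\subset S_4$, so $H=1$ or $C_3$. In the second case a generator is conjugate to $z\mapsto\omega z$, where $\omega^3=1$, with weighted points $\infty,1,\omega,\omega^2$. This occurs exactly for $X\cong\mathbb X_2(\epsilon)$, and the quotient is $\mathbb X_6$.
- For $p=3$ and $X=\mathbb X_3$, we have $\operatorname{Aut}X=S_3$. So $H=1$ or $C_2$, and $\mathbb X_3/C_2=\mathbb X_6$.

Finally let $X=\mathbb X_6$. Then $\operatorname{Aut}X=1$, so $H\subset B$. For $p=2$ we have $B=C_3$ and $X^{\rm ab}=\mathbb X_2(\epsilon)$. For $p=3$ we have $B=C_2$ and $X^{\rm ab}=\mathbb X_3$.

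These are exactly the remaining entries of the table whose group is tame. ∎

For example, $j(17-12\sqrt2)=287496$. So over $\mathbb C$ a group of order $8$ takes $\mathbb X(4,4,2)$ to $\mathbb X(2,2,2,2;17-12\sqrt2)$, and no finite group takes it back.

## 6. Proof of Theorem C

Let $p=0$, and let a fusion category $\mathcal C$ act on $\operatorname{coh}X$. Left and right duals in $\mathcal C$ are isomorphic, so $T_{c^*}$ is a two-sided adjoint of $T_c$. The main task is to construct $W$ from the action.

### Step 1: each $T_c$ preserves semisimple objects

Let $S$ be simple, and fix a point $x$. As $V'$ ranges over the subsheaves of a fixed sheaf $V$, the dimension of $\operatorname{Hom}(V',S)$ is at most $\operatorname{rk}V$ plus the length of the torsion part of $V$. So the spaces
$$\operatorname{Hom}(\mathcal O(-lx),T_cS)\cong\operatorname{Hom}(T_{c^*}\mathcal O(-lx),S),\qquad l\geq 0,$$
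have bounded dimension. This forces $T_cS$ to have rank zero, hence finite length.

Let $\mathcal M$ be the full subcategory of subquotients of the objects $T_cS$, $c\in\mathcal C$. It is stable under $\mathcal C$, direct sums and subquotients. Since $\mathcal C$ has finitely many simples, the objects of $\mathcal M$ have bounded Loewy length and support in a fixed finite set. So $\mathcal M$ is the module category of a finite-dimensional algebra. By [EGNO, §7.10], it is equivalent as a $\mathcal C$-module category to the category of right modules in $\mathcal C$ over some algebra $R\in\mathcal C$.

Coulembier, Stroiński and Zorman proved that an algebra in a finite tensor category with no nonzero nilpotent ideal is exact [CSZ, Theorem 7.1]. Over a fusion category, this means that its category of modules is semisimple.

Let $J$ be the largest nilpotent ideal of $R$. It annihilates the simple module $S$, and hence also $T_cS=c\otimes S$. So $T_cS$ is an $R/J$-module, and it is semisimple.

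### Step 2: finite classes of points

Write $x\sim x'$ if these points are linked by some $T_c$. This relation is reflexive and symmetric.

Adjunction and Serre duality give $T_c\tau\cong\tau T_c$. Since $\tau$ permutes the simples at $x$ transitively, the support of $T_cS$ is the same for all simples $S$ at $x$. It follows that $\sim$ is transitive. Its classes are finite, because $\mathcal C$ has finitely many simples.

### Step 3: invariant functions

View $F=k(X)$ as the centre of the generic category. Define the subfield
$$F_0=\{f\in F:\ \bar T_c(f_V)=f_{\bar T_cV}\text{ for all }c,V\}\supset k.$$
We construct elements of $F_0$ by the sliding argument familiar from Turaev–Viro theory; see [Ki].

Every fusion category admits an essentially surjective monoidal functor from a spherical fusion category, its pivotalization [ENO, Remark 3.1 and Proposition 5.14]. Passing to it changes neither $F_0$ nor $\sim$. So in Steps 3 and 4 we assume that $\mathcal C$ is spherical, with dimensions $d_c$. Sums over $b$ and $c$ run over the simple objects. The number $\Delta=\sum_cd_c^2$ is nonzero [ENO, Theorem 2.3].

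Let $f$ be a natural endomorphism of the identity of any $\mathcal C$-module category. Define $t_c(f)_V$, using coevaluation and evaluation, as the composite
$$V\longrightarrow c\otimes c^*\otimes V\xrightarrow{\ \mathrm{id}_c\otimes f_{c^*\otimes V}\ }c\otimes c^*\otimes V\longrightarrow V.$$
Then $t_c(1)=d_c$. Put $\operatorname{Av}(f)=\Delta^{-1}\sum_cd_c\,t_c(f)$.

Fix $a\in\mathcal C$. Choose bases $\psi_i\colon a\to b\otimes c^*$ and $\psi^i\colon b\otimes c^*\to a$ that are dual for the trace pairing, and set
$$\Theta_{b,c}=\sum_i(\psi^i\otimes \mathrm{id}_V)\,(\mathrm{id}_b\otimes f_{c^*\otimes V})\,(\psi_i\otimes \mathrm{id}_V).$$
This is independent of the choice of bases.

For any $u\in\mathcal C$ we have $\mathrm{id}_u=\sum_bd_b\sum_i\phi^i\phi_i$, where $\phi_i\colon u\to b$ and $\phi^i\colon b\to u$ are dual bases. By sphericality, the duality adjunctions preserve the trace pairing. Apply the formula to $u=a\otimes c$ and to $u=b^*\otimes a$, and use the naturality of $f$. This gives
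$$\mathrm{id}_a\otimes t_c(f)_V=\sum_bd_b\Theta_{b,c},\qquad t_b(f)_{a\otimes V}=\sum_cd_c\Theta_{b,c}.$$
Therefore
$$\mathrm{id}_a\otimes\operatorname{Av}(f)_V=\Delta^{-1}\sum_{b,c}d_bd_c\Theta_{b,c}=\operatorname{Av}(f)_{a\otimes V}.$$
Applied to the generic category, this shows that $\operatorname{Av}(F)\subset F_0$.

### Step 4: the curve $W$

Let $O_0\ne O_1$ be two classes. Choose $f\in F$ that is regular on both and has the constant value $i$ on $O_i$.

Let $\mathcal A'$ be the quotient of $\operatorname{coh}X$ by the finite length sheaves supported outside $O_0\cup O_1$. The action of $\mathcal C$ descends to $\mathcal A'$. This category is linear over the semilocal ring of $O_0\cup O_1$, which equals $\operatorname{End}_{\mathcal A'}(\mathcal O)$. We can therefore form $\operatorname{Av}(f)$ in $\mathcal A'$, and this shows that the function $\operatorname{Av}(f)$ is regular on $O_0\cup O_1$.

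Let $S$ be the simple quotient of $\mathcal O$ at a point $x\in O_i$. Each $T_{c^*}S$ is semisimple and supported on $O_i$, so $f$ acts on it as the scalar $i$. Then $\operatorname{Av}(f)$ acts on $S$ as $i$, that is, $\operatorname{Av}(f)(x)=i$.

Thus $F_0$ separates the classes. In particular $F_0\ne k$, so $F_0=k(C)$ for a finite morphism $\alpha\colon X\to C$. By Lemma 3.1, each class lies in one fibre of $\alpha$, and $w_Xe_\alpha$ is constant on it. Hence the classes are exactly the fibres. The rule
$$w_W(\alpha(x))=w_X(x)e_\alpha(x)$$
defines a weighted curve $W$ and a covering $X\to W$. Every $\bar T_c$ is $k(W)$-linear.

### Step 5: the product decomposition and (a)⇒(c)

Let $A$ be a separable algebra in $\mathcal C$. The forgetful functor $U\colon(\operatorname{coh}X)_A\to\operatorname{coh}X$ has left adjoint $A\otimes-$ and right adjoint $A^*\otimes-$, where $A^*$ is the coinduced module.

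The category of left $A$-modules in $\mathcal C$ is semisimple. For each such module $M$,
$$\dim\operatorname{Hom}_A(A,M)=\dim\operatorname{Hom}(\mathbf 1,M)=\dim\operatorname{Hom}(M,\mathbf 1)=\dim\operatorname{Hom}_A(M,A^*).$$
So $A\cong A^*$ as left modules, and the two adjoints of $U$ are isomorphic.

Separability splits the counit naturally, and $T_A$ preserves semisimple objects by Step 1. Proposition 3.2 and Step 4 give $(\operatorname{coh}X)_A\simeq\prod\operatorname{coh}Y_i$, with coverings $Y_i\to W$.

### Step 6: (c)⇒(b)

Let $X\to W\leftarrow Y$ be coverings. Take the Galois closure over $k(W)$ of a compositum of $k(X)$ and $k(Y)$, and let $\Gamma$ be its group. By Abhyankar's lemma, its ramification indices divide the weights of $W$. So it defines a covering $Z\to W$, with $X=Z/H$ and $Y=Z/H'$ for subgroups $H,H'\subset\Gamma$.

The category $\mathrm{Vec}_\Gamma$ acts on $\operatorname{coh}Z$. The categories of $kH$-modules and $kH'$-modules in $\operatorname{coh}Z$ are $\operatorname{coh}X$ and $\operatorname{coh}Y$. The fusion category $\mathcal C$ of $kH$-bimodules in $\mathrm{Vec}_\Gamma$ acts on $\operatorname{coh}X$ by the tensor product over $kH$.

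Consider the matrix algebra $A=kH\otimes kH'\otimes(kH)^*$ in $\mathrm{Vec}_\Gamma$. It is Morita equivalent to $kH'$, and so it is separable. The regular representation gives algebra maps
$$kH\to kH\otimes(kH)^*\to A,$$
which make $A$ an algebra in $\mathcal C$. It is separable there as well, since a bimodule section of $A\otimes A\to A$ induces one of $A\otimes_{kH}A\to A$. Finally,
$$(\operatorname{coh}X)_A\simeq(\operatorname{coh}Z)_A\simeq(\operatorname{coh}Z)_{kH'}\simeq\operatorname{coh}Y.$$
The implication (b)⇒(a) is trivial.

### Step 7: the tubular case

Let $X=E/\mu_n$ and assume (c). The orbifold Euler characteristic is multiplicative in coverings, so it vanishes for $Y$. Thus $Y=E'/\mu_m$ for an elliptic curve $E'$ and some $m\ge1$. The first paragraph of Step 6, applied to $E\to W\leftarrow E'$, gives a common unramified cover of $E$ and $E'$. So they are isogenous.

Conversely, let $E$ and $E'$ be isogenous. Condition (c) is symmetric, so we may assume $1\le n\le m$. If $n\le2$, choose any isogeny $E\to E'$. If $n>2$, both curves have $j\in\{0,1728\}$. The curves with these two invariants have different CM fields, so $E\cong E'$, and we choose an isomorphism.

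In both cases the covering $E\to E'\to W:=E'/\operatorname{Aut}(E',0)$ is $\mu_n$-invariant. Hence both $E/\mu_n$ and $E'/\mu_m$ cover $W$. ∎

## References

- [BO] T. Beckmann, G. Oberdieck, *On equivariant derived categories*, arXiv:2006.13626.
- [CC] J. Chen, X.-W. Chen, *Weighted projective lines of tubular type and equivariantization*, arXiv:1512.02503.
- [CCR] J. Chen, X.-W. Chen, S. Ruan, *The dual actions, equivariant autoequivalences and stable tilting objects*, arXiv:1708.08222.
- [CCZ] J. Chen, X.-W. Chen, Z. Zhou, *Monadicity theorem and weighted projective lines of tubular type*, arXiv:1408.0028.
- [CLRZ] J. Chen, Y. Lin, S. Ruan, H. Zhang, *Admissible homomorphisms and equivariant relations between weighted projective lines*, arXiv:2003.00462.
- [CSZ] K. Coulembier, M. Stroiński, T. Zorman, *Simple algebras and exact module categories*, arXiv:2501.06629.
- [DRZ] Q. Dong, S. Ruan, H. Zhang, *Equivariant approach to weighted projective curves*, arXiv:2104.09086.
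- [EGNO] P. Etingof, S. Gelaki, D. Nikshych, V. Ostrik, *Tensor Categories*, Amer. Math. Soc., 2015.
- [El] A. Elagin, *On equivariant triangulated categories*, arXiv:1403.7027.
- [ENO] P. Etingof, D. Nikshych, V. Ostrik, *On fusion categories*, Ann. of Math. 162 (2005).
- [GL] W. Geigle, H. Lenzing, *A class of weighted projective curves arising in representation theory of finite dimensional algebras*, Lecture Notes in Math. 1273, Springer, 1987.
- [Ki] A. Kirillov Jr., *String-net model of Turaev–Viro invariants*, arXiv:1106.6033.
- [Le] H. Lenzing, *Weighted projective lines and Riemann surfaces*, Proc. 49th Symposium on Ring Theory and Representation Theory, 2017.
- [LM] H. Lenzing, H. Meltzer, *The automorphism group of the derived category for a weighted projective line*, Comm. Algebra 28 (2000).
- [RV] I. Reiten, M. Van den Bergh, *Noetherian hereditary abelian categories satisfying Serre duality*, J. Amer. Math. Soc. 15 (2002).
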